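# On the optimal count of solutions to the Nirenberg problem and its fractional analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we count the solutions of the Nirenberg problem on $\mathbb S^2$, and of the fractional Nirenberg problem on $\mathbb S^n$ with $n-2\sigma<2$, for positive Morse functions $K$. The degree is allowed to vanish. We single out the saddles at which the sign of $\Delta K$ disagrees with the way the level sets of $K$ merge. One such saddle forces a solution, and generically there are at least as many solutions as such saddles. On $\mathbb S^2$ the bound is attained in every Morse type. This determines exactly which Morse types consist entirely of Gauss curvatures.

## 1. Introduction

Fractional elliptic operators enter conformal geometry as a continuation of the conformal Laplacian, and each of them carries a curvature that one may try to prescribe. We study the oldest problem of this kind together with its fractional versions.

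Nirenberg asked which functions $K$ on $(\mathbb S^2,g_0)$ are Gauss curvatures of metrics $e^{2u}g_0$, that is, for which $K$ one can solve
$$-\Delta u+1=Ke^{2u}\quad\text{on }\mathbb S^2. \tag{1.1}$$
For $0<\sigma<n/2$, prescribing the $\sigma$-curvature of $u^{4/(n-2\sigma)}g_0$ leads to
$$P_\sigma u=c(n,\sigma)Ku^{q-1},\quad u>0\quad\text{on }\mathbb S^n,\qquad q=\frac{2n}{n-2\sigma}. \tag{1.2}$$
Here $P_\sigma$ multiplies spherical harmonics of degree $k$ by $\Gamma(k+\frac n2+\sigma)/\Gamma(k+\frac n2-\sigma)$, and $c(n,\sigma)=P_\sigma1$. The case $\sigma=1$ is the scalar curvature problem.

Kazdan and Warner [20] found an obstruction to (1.1). They also showed that if $K$ is positive somewhere, then $K\circ\phi$ is a Gauss curvature for some diffeomorphism $\phi$ [21]. Chang and Yang [11, 12] solved (1.1) for positive Morse functions with $\Delta K\ne0$ at the critical points, provided that
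$$d(K):=\#\{\text{local maxima}\}-\#\{\text{saddles with }\Delta K<0\}-1\neq0. \tag{1.3}$$
Bahri and Coron [5] proved the analogue on $\mathbb S^3$. Compactness and degree formulas were obtained by Chang, Gursky and Yang [10], Schoen and Zhang [27] and Li [22, 23]. For the fractional problem they are due to Jin, Li and Xiong [18, 19], and to Li, Tang and Zhou [25] in the borderline case $n=3$, $\sigma=1/2$.

Much less is known when the degree is zero. There are min-max and Morse-theoretic criteria, due to Chang and Yang [11], Chen and Ding [13], Chang and Liu [9], Aubin and Bahri [3], and Ben Ayed and Ould Ahmedou [7]. They either count critical points with negative Laplacian or impose further conditions on the critical levels or on the gradient flow of $K$. In the other direction, Struwe [28] found a function with two maxima that is not a Gauss curvature. Malchiodi and Mayer [26] gave non-existence examples for $n\ge3$ with one maximum and many other critical points. To our knowledge, it was not known how many solutions the Morse data of $K$ force. We answer this question for (1.1), and prove the lower bound for (1.2) as well.

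Let $\mathscr M$ be the set of smooth positive Morse functions on $\mathbb S^n$, $n\ge2$, with distinct critical values and with $\Delta K\neq0$ at every critical point. Let $\mathscr K^-$ be the set of critical points at which $\Delta K<0$.

**Definition 1.1.** A critical point $\xi$ is an *upper pass* if it lies in the closure of two components of $\{K>K(\xi)\}$. It is a *lower pass* if it lies in the closure of two components of $\{K<K(\xi)\}$.

For (1.2), put $\theta=(n-2\sigma)/(2\sigma)$. An upper pass $\xi$ is *deep* if
$$K(\xi)^{-\theta}>h^{-\theta}+(\max K)^{-\theta},$$
where $h$ is the smaller of the maxima of $K$ on the two components. For (1.1) no pass is called deep. Set
$$w^+(K)=\#\{\text{upper passes that are deep or have }\Delta K>0\},$$
$$w^-(K)=\#\{\text{lower passes with }\Delta K<0\},\qquad w=w^++w^-.$$

We consider the following cases.

- **(A)** Equation (1.1).
- **(B)** Equation (1.2) with $0<n-2\sigma<2$. This includes scalar curvature on $\mathbb S^3$.
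- **(C)** Equation (1.2) with $n=3$, $\sigma=1/2$, and $\Delta K(P)\Delta K(Q)<9K(P)K(Q)$ for all distinct $P,Q\in\mathscr K^-$. This is the condition of [25, Corollary 1.1].

Our first result is a lower bound. Morse indices refer to the functional $J_0$ of Section 2.

**Theorem 1.1.** *Let $K\in\mathscr M$, in case (A), (B) or (C). If $w(K)>0$, the equation has a solution. If all solutions are nondegenerate, then at least $w^+(K)$ of them have Morse index $1$, and at least $w^-(K)$ have Morse index $n$.*

Nondegeneracy holds for generic $K$, by the Sard–Smale theorem.

On $\mathbb S^2$ every saddle is a pass of exactly one kind, and the number of upper passes is one less than the number of local maxima. For (1.1) this gives $d(K)=w^+-w^-$. So the degree sees the difference of the two numbers, while Theorem 1.1 gives their sum. Our second result shows that the sum cannot be improved.

**Theorem 1.2.** *Let $K$ be a smooth positive Morse function on $\mathbb S^2$ with distinct critical values, and assign a sign to each of its saddles. There is a diffeomorphism $\phi$ such that $\widetilde K=K\circ\phi\in\mathscr M$, the Laplacian of $\widetilde K$ has the assigned signs at the saddles, and the following hold with $w=w(\widetilde K)$ computed for (1.1).*

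*(i) Equation (1.1) for $\widetilde K$ has exactly $w$ solutions, all nondegenerate.*

*(ii) For each $\sigma\in(0,1)$ and all small $t>0$, equation (1.2) for $1+t\widetilde K$ has exactly $w$ solutions, all nondegenerate.*

Say that two functions in $\mathscr M$ have the same *Morse type* if they differ by a diffeomorphism that preserves the sign of the Laplacian at the critical points. The two theorems immediately give:

**Corollary 1.1.** *Let $K\in\mathscr M$ on $\mathbb S^2$. Equation (1.1) is solvable for every function of the Morse type of $K$ if and only if $K$ has an upper pass with $\Delta K>0$ or a lower pass with $\Delta K<0$. Among the functions of this type whose solutions are all nondegenerate, the least number of solutions is $w(K)$.*

Thus, of the $2^s$ sign patterns on $s$ saddles, exactly one allows non-existence. In particular, every positive Morse function with distinct critical values can be reparametrized so that it is not a Gauss curvature of a conformal metric. This complements [21].

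**Remark 1.1.** Theorem 1.1 cannot follow from any criterion that uses only the values, indices and signs of $\Delta K$ at the critical points. Take two maxima, two minima, and two saddles $\xi,\xi'$ at intermediate levels, with $K(\xi)>K(\xi')$ and $\Delta K(\xi)<0<\Delta K(\xi')$. Then $d(K)=0$.

- If $\xi$ is the lower pass and $\xi'$ the upper one, then $w=2$, and a solution always exists.
- If the roles are exchanged, then $w=0$, and some function with the same values, indices and signs has no solution.

For (1.2), deep passes give a criterion that needs no particular sign of $\Delta K$ at the pass.

**Corollary 1.2.** *Let $K\in\mathscr M$, in case (B) or (C). Suppose that $K$ has two local maxima such that, on every path joining them, $K$ falls below $2^{-1/\theta}$ times the smaller of the two values. Then (1.2) has a solution. For scalar curvature on $\mathbb S^3$ the factor is $1/4$.*

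We do not claim that the count is optimal for $n\geq3$.

The subcritical approximation we use comes from [22, 27], and the reduction to a Poisson integral comes from [11]. Connecting two configurations by adding a bubble is an idea of Bahri and Coron [4]. The comparison of signs with the merging of level sets is modelled on work of Curley [16] and Barannikov [6], on extending a Morse function from a sphere to the ball without critical points.

The paper is organized as follows. Section 2 recalls the variational setting and the blow up analysis. Section 3 describes the blow up solutions of the subcritical problems. Section 4 proves Theorem 1.1 and Corollary 1.2, and Section 5 proves Theorem 1.2. The Appendix contains elementary estimates.

Throughout, $f=-\log K$, and homology has coefficients in $\mathbb Z_2$. Integrals over the sphere are taken with respect to the normalized measure $dm$. In stereographic coordinates, $dm=c(1+|y|^2)^{-n}dy$.

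## 2. Review of some known facts

For (1.1), let $\mathcal X=H^1(\mathbb S^2)/\mathbb R$, $\|u\|^2=\int|\nabla u|^2$, and
$$J_\tau(u)=\frac{\|u\|^2}{1-\tau}+2\int u-\log\int Ke^{2u}.$$
For (1.2), let $\|u\|^2=c(n,\sigma)^{-1}\int uP_\sigma u$, $\mathcal X=\{u\in H^\sigma:\|u\|=1,\ u_+\not\equiv0\}$, and
$$J_\tau(u)=-\log\int Ku_+^{q-\tau}.$$
The critical points of $J_0$ are the solutions, up to normalization. For small $\tau>0$, the Onofri and Sobolev inequalities show that $J_\tau$ is $C^2$, is bounded below, has complete sublevel sets and satisfies the Palais–Smale condition.

For $p=(x,\varepsilon)$ in the half-space $\mathbb H^{n+1}$, write $z=x+\varepsilon y$ and
$$\omega_p(z)=\frac{\varepsilon(1+|z|^2)}{\varepsilon^2+|z-x|^2}.$$
After a rotation of the sphere we may assume $|x|\le1$ and $\varepsilon\le1$. Let $E$ be the orthogonal complement of the spherical harmonics of degrees $0$ and $1$. For $v\in E$, put
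$$U(p,v)(z)=(1-\tau)\log\omega_p(z)+v(y),\qquad a=2,\qquad\text{for (1.1)},$$
$$U(p,v)(z)=\omega_p(z)^a\,\frac{1+v(y)}{\|1+v\|},\qquad a=\frac{n-2\sigma}2,\qquad\text{for (1.2)}.$$
For a small fixed $\nu$, the functions $U(p,v)$ with $\|v\|<\nu$ form a tubular neighbourhood of the manifold of bubbles $U(p,0)$, and $p$ labels the normal fibres. Conformal invariance gives
$$J_\tau(U(p,v))=f(x)-a\tau\log\varepsilon+\mathcal J_\tau(\kappa_p,v), \tag{2.1}$$
where
$$\kappa_p(y)=\frac{K(x+\varepsilon y)}{K(x)}\Big(\frac{1+|y|^2}{1+|x+\varepsilon y|^2}\Big)^{a\tau}-1,$$
and, for (1.1) and (1.2) respectively,
$$\mathcal J_\tau(\kappa,v)=\frac{\|v\|^2}{1-\tau}-\log\!\int(1+\kappa)e^{2v},\qquad
\mathcal J_\tau(\kappa,v)=(q-\tau)\log\|1+v\|-\log\!\int(1+\kappa)(1+v)_+^{q-\tau}.$$
The point $v=0$ is critical for $\mathcal J_\tau(0,\cdot)$, and the Hessian there is coercive on $E$, uniformly for small $\tau$.

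**Proposition 2.1** ([18, 19, 25]). *In case (B), let $K_i\to K>0$ in $C^\infty$, let $0\le\tau_i\to0$, and let $u_i>0$ solve $P_\sigma u_i=c(n,\sigma)K_iu_i^{q-1-\tau_i}$. Along a subsequence, either $u_i$ is bounded, or it has exactly one blow up point, which is isolated simple. In the second case, with $M_i=\max u_i=u_i(x_i)$,*
$$M_i^{\tau_i}\to1,\qquad u_i\le CM_i^{-1}\operatorname{dist}(\cdot,x_i)^{2\sigma-n},$$
*and the rescalings of $u_i$ at $x_i$ converge locally to a bubble. The same holds in case (C) with $K_i=K$.*

In case (C), Theorem 1.1 of [25] attaches a positive semidefinite matrix to the blow up points. Our hypothesis makes all its $2\times2$ principal minors negative, so there is only one point.

For (1.1) we use the following consequence of the Brezis–Merle estimate.

**Lemma 2.1.** *On $\mathbb S^2$, let $-\Delta v_i=\rho_i(\mu_i-1)$, where $0<\rho_i\le1$, $\int v_i=0$ and $\mu_i=h_ie^{2v_i}/\int h_ie^{2v_i}$. Suppose that $h_i\ge c>0$, that $h_i$ is bounded in $L^4$, and that $\mu_i\to1$ almost everywhere. Then $v_i\to0$ in $H^2$.*

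*Proof.* Since $\int\mu_i=1$, we have $\mu_i\to1$ in $L^1$. Green's formula and Jensen's inequality then bound $e^{|v_i|}$ in every $L^r$. Hence $\mu_i$ is bounded in $L^3$ and tends to $1$ in $L^2$. ∎

**Proposition 2.2.** *In case (A), (B) or (C), let $u_i$ be critical points of $J_{\tau_i}$ at bounded levels, with $0\le\tau_i\to0$. Along a subsequence, either $u_i$ converges to a solution, or $u_i=U(p_i,v_i)$ with $\varepsilon_i\to0$, $\|v_i\|\to0$ and $\tau_i\log\varepsilon_i$ bounded.*

*Proof.* In cases (B) and (C), suppose there is blow up. The estimates of Proposition 2.1 show that the rescaled functions converge weakly to a bubble and that their norms converge. So the convergence is strong.

In case (A), normalize $\int Ke^{2u_i}=1$. If $\max u_i$ is bounded, elliptic estimates give convergence. Otherwise, place a maximum point at $x=0$ and define $\varepsilon_i$ by $K(0)\varepsilon_i^2e^{2\max u_i}=1$. By the classification of Chen and Li [14], the density $\mu_i=Ke^{2u_i}\omega_{p_i}^{-2}$, viewed as a function of $y$, tends to $1$ pointwise.

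The function $v_i=u_i-(1-\tau_i)\log\omega_{p_i}$, taken with mean zero in $y$, satisfies Lemma 2.1 with $\rho_i=1-\tau_i$ and $h_i=1+\kappa_{p_i}$. So $v_i\to0$. Formula (2.1) holds for every $v$ of mean zero, and it bounds $\tau_i\log\varepsilon_i$. A small change of $p_i$ puts $v_i$ in $E$. ∎

## 3. Characterization of the blow up solutions

Put $s=\log\varepsilon$. Let $D^\beta$ denote the derivatives $\varepsilon^{|\beta'|}\partial_x^{\beta'}\partial_s^{\beta''}$ of order $|\beta|\le2$. Let $r=4/3$ for (1.1) and $r=q/(q-1)$ for (1.2), and set
$$\Lambda=\max_{|\beta|\le2}\|D^\beta\kappa_p\|_{L^r}.$$
We work in a region where $\tau\log\varepsilon$ is bounded. There all the functions $D^\beta\kappa_p$ are uniformly bounded.

**Lemma 3.1.** *If $\tau$ and $\Lambda$ are small, then $\mathcal J_\tau(\kappa_p,\cdot)$ is uniformly convex on $\{v\in E:\|v\|\le\nu\}$, and its minimizer satisfies $\|v_p\|\le C\Lambda$. The function $F_\tau(p)=J_\tau(U(p,v_p))$ satisfies*
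$$F_\tau=f(x)-a\tau s-\int\kappa_p+\mathcal E,\qquad |D^\beta\mathcal E|\le C\Lambda^2. \tag{3.1}$$
*The critical points of $J_\tau$ in the tubular neighbourhood correspond to those of $F_\tau$, with the same index and nullity.*

*Proof.* Let $W(v)=e^{2v}$ or $(1+v)_+^{q-\tau}$. For bounded $\psi$ and $\|v\|\le\nu$, the Moser–Trudinger and Sobolev inequalities give
$$\Big|\int\psi\,(W(v)-1)\Big|\le C\big(\|\psi\|_{L^r}+\|\psi\|_{L^\infty}\|v\|\big)\|v\|,$$
$$\Big|\int\psi\,W'(v)\varphi\Big|\le C\big(\|\psi\|_{L^r}+\|\psi\|_{L^\infty}\|v\|\big)\|\varphi\|.$$
Since $\kappa_p$ is bounded and small in $L^r$, it is small in every $L^{r'}$ with $r'<\infty$. So the Hessian in $v$ remains coercive if $\nu$ is small. The gradient in $v$ at $v=0$ is $O(\Lambda)$, which gives $\|v_p\|\le C\Lambda$.

Apply the two inequalities with $\psi=D^\beta\kappa_p$. At $v=v_p$ they give
$$D^\beta\mathcal J_\tau=-\int D^\beta\kappa_p+O(\Lambda^2),\qquad \partial_vD\mathcal J_\tau=O(\Lambda).$$
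The first derivatives of the minimum equal $D\mathcal J_\tau$. Its second derivatives equal
$$D^2\mathcal J_\tau-\partial_vD\mathcal J_\tau\,(\partial_v^2\mathcal J_\tau)^{-1}\partial_vD\mathcal J_\tau.$$
This proves (3.1). The last assertion is the usual property of the Lyapunov–Schmidt reduction [1]. ∎

Let $\lambda=\varepsilon^2$ if $n\ge3$, and $\lambda=\varepsilon^2\log(1/\varepsilon)$ if $n=2$. Let $G=-b_n\Delta K/K$, with the Euclidean Laplacian and the constant $b_n>0$ of Lemma A.1. As $\varepsilon,\tau\to0$, Lemmas 3.1 and A.1 give
$$\begin{gathered}
\partial_sF_\tau=-a\tau+2G\lambda+o(\lambda)+O(\mathcal R),\qquad \partial_s^2F_\tau=4G\lambda+o(\lambda)+O(\mathcal R),\\
\varepsilon\partial_xF_\tau=\varepsilon\nabla f+O(\mathcal R),\qquad \varepsilon^2\partial_x^2F_\tau=\varepsilon^2\nabla^2f+O(\mathcal R),\qquad \varepsilon\partial_x\partial_sF_\tau=O(\mathcal R).
\end{gathered}\tag{3.2}$$
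Here $\mathcal R=\varepsilon^2|\nabla K(x)|^2+\varepsilon^{2+2\gamma}+\tau\varepsilon+\tau^2$, for some $\gamma>0$.

Near a critical point $\xi$ we use coordinates $x=(x',x'')$ centred at $\xi$. The components $x'\in\mathbb R^k$ and $x''$ lie in the negative and positive eigenspaces of $\nabla^2f(\xi)$.

**Proposition 3.1.** *Let $K\in\mathscr M$, in case (A), (B) or (C). The solutions below any given level form a compact set. For small $\tau>0$, the critical points of $J_\tau$ at bounded levels that are not close to solutions are the following: one point $u_{\tau,\xi}$ for each $\xi\in\mathscr K^-$.*

*The point $u_{\tau,\xi}$ is nondegenerate, its index is the index $k$ of $f$ at $\xi$, and its level tends to $f(\xi)$. Its parameters satisfy $x_\tau\to0$ and $\lambda(\varepsilon_\tau)\asymp\tau$. For a small fixed $\eta>0$, the restriction of $J_\tau$ to the disc*
$$\mathcal D_\tau=\{U(p,v_p):p=(x',x''_\tau,\varepsilon_\tau),\ |x'|\le\eta\}$$
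*has a strict nondegenerate maximum at $u_{\tau,\xi}$.*

*Proof.* Consider a blow up sequence as in Proposition 2.2. Its parameters are critical points of $F_\tau$. The equation $\partial_sF_\tau=0$ gives $\tau=O(\lambda)$, and hence $\mathcal R=O(\varepsilon^2)$. Then $\partial_xF_\tau=0$ gives $\nabla f(x)\to0$. So $x$ tends to a critical point $\xi$, and $\mathcal R=o(\lambda)$. Returning to the first equation, we obtain
$$a\tau/\lambda\to2G(\xi)\ne0.$$
Thus $\tau>0$ and $\xi\in\mathscr K^-$. In particular there is no blow up with $\tau=0$.

Now fix $\xi\in\mathscr K^-$. In the variables $(x',x'',s)$, consider the convex set
$$|x'|\le\eta,\qquad|x''|\le\eta,\qquad\tfrac12\le 2G(\xi)\lambda/(a\tau)\le2.$$
On it, $\mathcal R\le(C\eta^2+o(1))\varepsilon^2$ and $\varepsilon^2\le\lambda$. By (3.2), for small $\eta$ and $\tau$, the Hessian of $F_\tau$ is negative definite in $x'$ and positive definite in $(x'',s)$. Hence the vector field $(-\partial_{x'}F_\tau,\partial_{x''}F_\tau,\partial_sF_\tau)$ is strictly monotone.

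Again by (3.2), this field points outwards on each face of the set. So it has exactly one zero, which is a nondegenerate critical point of index $k$. Concavity in $x'$ gives the statement about $\mathcal D_\tau$. ∎

## 4. The existence results on $\mathbb S^n$

### 4.1 Comparison of the sublevel sets

Assume that all solutions are nondegenerate. This includes the case in which there are none. Then only finitely many solutions lie below a given level. By the implicit function theorem, each continues to a unique nearby critical point of $J_\tau$, with the same index.

We first separate the critical levels. Near each of these solutions, add to $J_\tau$ a small constant times a cut-off function that equals $1$ near the solution and is supported in a small ball. Where the cut-off is not locally constant, nondegeneracy bounds $\|J'_\tau\|$ from below, uniformly in $\tau$. So the critical points and their indices do not change.

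Choose the constants so that the limiting levels of the solutions differ from each other and from the critical values of $f$. The modification does not affect the concentrated functions used below.

Let $c_1<\dots<c_m=\max f$ list the critical values of $f$ together with the limiting levels of solutions below $\max f$. For small $\delta>0$, put
$$A_j=\{f\le c_j+\delta\},\qquad A_j'=\{f\le c_j-2\delta\},$$
$$B_j=\{J_\tau\le c_j+2\delta\},\qquad B_j'=\{J_\tau\le c_j-\delta\},$$
and $A_0=B_0=\emptyset$. For small $\tau$, the inclusions $A_{j-1}\subset A_j'$ and $B_{j-1}\subset B_j'$ are homotopy equivalences. We use them to identify the homology groups.

Define $\iota:\mathbb S^n\to\mathcal X$ by letting $\iota(x)$ be the bubble $U((0,\tau),0)$, rotated so that its centre is $x$. By (2.1), $J_\tau\circ\iota\to f$ uniformly. So $\iota$ maps $(A_j,A_j')$ into $(B_j,B_j')$.

**Lemma 4.1.** *For small $\delta$, and then small $\tau$, each $j$ is of one of three kinds.*

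*(a) $c_j$ is the level of a solution of index $k$. Then $H_*(A_j,A_j')=0$, and $H_*(B_j,B_j')$ is $\mathbb Z_2$ in degree $k$.*

*(b) $c_j=f(\xi)$ with $\Delta K(\xi)>0$. Then $H_*(B_j,B_j')=0$.*

*(c) $c_j=f(\xi)$ with $\Delta K(\xi)<0$. Then $\iota_*:H_*(A_j,A_j')\to H_*(B_j,B_j')$ is an isomorphism.*

*Proof.* Parts (a) and (b) follow from Proposition 3.1 and standard Morse theory [8].

In (c), both groups are $\mathbb Z_2$ in degree $k$, the index of $f$ at $\xi$. The first is generated by the disc $\mathcal D=\{(x',0):|x'|\le\eta\}$, and the second by $\mathcal D_\tau$. We take $\delta$ so small that $f\le c_j-3\delta$ on $\partial\mathcal D$.

In the coordinates at $\xi$, the bubble $\iota(x)$ has parameters $(x+o(1),\varepsilon)$ with $\varepsilon\asymp\tau$, and $v=0$. Interpolate linearly in $(x,\log\varepsilon,v)$ between $\iota(\mathcal D)$ and $\mathcal D_\tau$. Along this homotopy $\tau\log\varepsilon\to0$ and $\|v\|\to0$, so (2.1) gives $J_\tau=f(x',0)+o(1)$. It is therefore a homotopy of maps $(\mathcal D,\partial\mathcal D)\to(B_j,B_j')$. ∎

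### 4.2 The proof of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1.* Let $N_k$ be the number of solutions of index $k$. It suffices to show that $N_1\ge w^+$ and $N_n\ge w^-$ under the assumption of §4.1.

**Upper passes.** Let
$$Z_j=\ker\big(\iota_*:H_0(A_j)\to H_0(B_j)\big),\qquad z_j=\dim Z_j.$$
Since $A_0=\emptyset$ and $A_m=\mathbb S^n$, we have $z_0=z_m=0$.

In case (a), $z_j\le z_{j-1}+1$ if the solution has index $1$, and $z_j=z_{j-1}$ otherwise.

A critical point of $f$ of index $0$ is a local maximum of $K$, so it is of kind (c). It adds matching summands to $H_0(A_j)$ and $H_0(B_j)$, and $z_j=z_{j-1}$. Critical points of $f$ of index at least $2$ change neither group.

Now let $\xi$ have index $1$ for $f$. Let $e\in H_0(A_{j-1})$ be the boundary of its one-cell. Then $e\ne0$ exactly when $\xi$ is an upper pass. In both cases (b) and (c),
$$H_0(A_j)=H_0(A_{j-1})/\langle e\rangle,\qquad H_0(B_j)=H_0(B_{j-1})/\langle\iota_*e\rangle,$$
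and in case (b) we also have $\iota_*e=0$. It follows that $Z_j=(Z_{j-1}+\langle e\rangle)/\langle e\rangle$. So $z_j=z_{j-1}-1$ if $e\ne0$ and $\iota_*e=0$, and $z_j=z_{j-1}$ otherwise. In particular, $z_j$ drops at every upper pass with $\Delta K>0$.

It also drops at every deep upper pass. Write $e=[\zeta]+[\zeta']$, where $\zeta$ and $\zeta'$ are the highest points of the two components. Let $\zeta_*$ be the global maximum of $K$. If $\zeta\ne\zeta_*$, join $\iota(\zeta)$ to $\iota(\zeta_*)$ by normalizing the functions
$$t_1\iota(\zeta)+t_2\iota(\zeta_*),\qquad t_1,t_2\geq 0,\quad t_1^2+t_2^2=1.$$
The two bubbles are asymptotically orthogonal, and $\theta=2/(q-2)$. By Hölder's inequality, on this path
$$J_\tau\le-\log\big(K(\zeta)t_1^q+K(\zeta_*)t_2^q\big)+o(1)\le\frac1\theta\log\big(K(\zeta)^{-\theta}+K(\zeta_*)^{-\theta}\big)+o(1).$$
Since $\xi$ is deep, the right side is less than $c_j-\delta$ for small $\delta$ and $\tau$. The same applies to $\zeta'$. Hence $\iota_*e=0$.

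Summing over $j$ gives $0\le N_1-w^+$.

**Lower passes.** Let $I_j$ be the image of $\iota_*:H_{n-1}(A_j)\to H_{n-1}(B_j)$, and let $i_j=\dim I_j$. Again $i_0=i_m=0$.

The kernel of $I_{j-1}\to I_j$ has dimension at most $\dim H_n(B_j,B_j')$. A critical point of $f$ of index $n$ is a local minimum of $K$, so it is of kind (b). Hence $H_n(B_j,B_j')$ vanishes unless $c_j$ is the level of a solution of index $n$. At such a level $i_j\ge i_{j-1}-1$. At all other levels $I_{j-1}\to I_j$ is injective.

Let $\xi$ be a lower pass with $\Delta K(\xi)<0$. The complement of $A_j$ has one more component than the complement of $A_j'$. By Alexander duality, $\dim H_{n-1}(A_j)=\dim H_{n-1}(A_j')+1$. So some class in $H_{n-1}(A_j)$ has nonzero image in $H_{n-1}(A_j,A_j')$.

By Lemma 4.1(c), the image of this class in $H_{n-1}(B_j)$ does not come from $H_{n-1}(B_j')$. Thus $i_j\ge i_{j-1}+1$. Summing over $j$ gives $0\ge w^--N_n$. ∎

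*Proof of Corollary 1.2.* Let $c$ be the largest level at which the two maxima lie in one component of $\{K\ge c\}$. It is the level of an upper pass $\xi$. The number $h$ of Definition 1.1 is at least the smaller of the two maximum values, so $c<2^{-1/\theta}h$. Then
$$c^{-\theta}>2h^{-\theta}\ge h^{-\theta}+(\max K)^{-\theta}.$$
So $\xi$ is deep, and Theorem 1.1 applies. ∎

## 5. Optimality on $\mathbb S^2$

We embed a very large copy of the Reeb tree of $K$ in hyperbolic space and place logarithmic charges at its leaves. The resulting function is almost constant at every scale, although its total variation is prescribed.

### 5.1 The model functions

For a function $k$ on $\mathbb S^2=\mathbb C\cup\{\infty\}$, let
$$\widehat k(x,\varepsilon)=\int k(x+\varepsilon y)\,dm(y).$$
This is the harmonic extension of $k$ to $\mathbb H^3$, and it commutes with Möbius maps. Direct computation gives $\widehat{\log|z|}=\frac12\log(|x|^2+\varepsilon^2)$. If $k$ is $C^2$ with compact support, or is one of the functions in (5.2) below, then
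$$\partial_\varepsilon\widehat k=\frac{\varepsilon}{2\pi}\int_{\mathbb C}\frac{\Delta k(z)}{|z-x|^2+\varepsilon^2}\,dz. \tag{5.1}$$

For $\alpha,\alpha'>0$, the function $k_*=\alpha\log|z|+\alpha'\log|z-1|$ has exactly one critical point. It is the nondegenerate saddle $z_0=\alpha/(\alpha+\alpha')$. Fix $\chi\in C_c^\infty(\mathbb C\setminus\{0,1\})$ that equals $|z-z_0|^2$ near $z_0$. Our three models are
$$\alpha\log|z|,\qquad \pm\frac\alpha2\log(1+|z|^2),\qquad \pm(k_*+\eta\chi), \tag{5.2}$$
where $\eta\ne0$ is small. We call their singular points, including $\infty$, *poles*.

Away from the poles, the first model has no critical point, the second has one extremum, and the third has only the saddle $z_0$. At each of these points the Hessian is nondegenerate and the Laplacian is nonzero. By (5.1), the extensions of the first two models have no critical points.

**Lemma 5.1.** *For small $|\eta|$, the extension of $k=k_*+\eta\chi$ has no critical point in $\mathbb H^3$ if $\eta>0$. If $\eta<0$, it has exactly one, which is nondegenerate.*

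*Proof.* By (5.1), $\partial_\varepsilon\widehat k=\varepsilon(N+\eta M)$, where
$$N=\frac\alpha{|x|^2+\varepsilon^2}+\frac{\alpha'}{|x-1|^2+\varepsilon^2},\qquad M=\frac1{2\pi}\int_{\mathbb C}\frac{\Delta\chi(z)\,dz}{|z-x|^2+\varepsilon^2}.$$
Choose a compact neighbourhood of $\operatorname{supp}\chi\times\{0\}$ in the closed half-space that avoids the poles. Outside it, $|M|\le CN$. Inside it, $\nabla\widehat\chi$ is bounded and $\nabla\widehat{k_*}$ vanishes only at $(z_0,0)$. So for small $\eta$, all critical points lie in a small fixed neighbourhood of $(z_0,0)$.

There $\Delta\chi=4$, so $M-4\log(1/\varepsilon)$ is a smooth function of $(x,\varepsilon^2)$. The matrix $\nabla_x^2\widehat k$ is close to the invertible matrix $\nabla^2k_*(z_0)$. Hence $\nabla_x\widehat k=0$ defines a curve $x(\varepsilon)$, $0<\varepsilon\le\varepsilon_0$, with $dx/d\varepsilon=O(\varepsilon)$. Along this curve, $g=N+\eta M$ satisfies
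$$g=N+O(\eta)+4\eta\log(1/\varepsilon),\qquad g'=O(\varepsilon)-4\eta/\varepsilon,$$
and $N\ge c>0$.

If $\eta>0$, then $g>0$. If $\eta<0$, then $g(0+)=-\infty$ and $g(\varepsilon_0)>0$. Every zero of $g$ has $\varepsilon\le e^{-c/|\eta|}$, so $g'>0$ there. The zero is therefore unique and simple. The Hessian determinant of $\widehat k$ at that point is $\varepsilon g'\det\nabla_x^2\widehat k\ne0$. ∎

### 5.2 Construction of the curvature function

Let $T$ be the Reeb tree of $K$, whose points are the components of the level sets of $K$. Its leaves are the extrema. An upper pass has two edges above it and one below, and a lower pass has two below and one above.

For an edge $e$ with endpoints $e^\pm$, let $\alpha_e\ge1$ be the number of increasing paths from a minimum to a maximum that pass through $e$. At each saddle, the sum of the $\alpha_e$ below equals the sum above. Give a leaf with edge $e$ the weight $+\alpha_e$ if it is a minimum, and $-\alpha_e$ if it is a maximum. Then the total weight on the lower side of any edge $e$ is $\alpha_e$, and on its upper side it is $-\alpha_e$.

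For large $L$, place a copy $T_L$ of $T$ in the ball model of $\mathbb H^3$. Its edges are geodesic segments of length $L(K(e^+)-K(e^-))/\alpha_e$, meeting at angles $2\pi/3$. Let $P_j$ be the leaves and $\gamma_j$ their weights.

At a saddle vertex $V$, prolong the three edges to geodesic rays. Let $g_V$ be a Möbius map that sends their ends to $0,1,\infty$, where $0$ and $1$ correspond to the two edges on the same side of $V$. Let $\chi_V$ be the function $\chi$ for the weights of these two edges. Set
$$k_L(z)=\sum_j\gamma_j\log|z-P_j|+\sum_V\pm\,\eta_V\,\chi_V(g_V(z)),\qquad z\in\mathbb S^2.$$
The sign is $+$ at lower passes and $-$ at upper passes. The numbers $\eta_V$ are fixed and small enough for Lemma 5.1. We take $\eta_V<0$ at upper passes assigned the sign $+$ and at lower passes assigned the sign $-$. These $w$ vertices are called *exceptional*. At the other saddles we take $\eta_V>0$.

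Every Möbius map satisfies
$$|\psi(z)-\psi(P)|^2=|\psi'(z)|\,|\psi'(P)|\,|z-P|^2.$$
Since $\sum\gamma_j=0$, the construction is Möbius covariant up to an additive constant. Also, $\log|z-P|$ is bounded in every $L^r(\mathbb S^2)$, $r<\infty$, uniformly for $|P|\le1$. Hence
$$\inf_{c\in\mathbb R}\|k_L\circ\psi-c\|_{L^r}\le C_r\quad\text{for all }L\text{ and all Möbius maps }\psi. \tag{5.3}$$

**Lemma 5.2.** *Let $L\to\infty$ and $p_L\in\mathbb H^3\cup\mathbb S^2$. Along a subsequence, and after Möbius changes of coordinates and the addition of constants, $k_L$ converges to one of the models $k_\infty$ in (5.2). The convergence holds in every $L^r$, $r<\infty$, and in $C^\infty_{\rm loc}$ away from the poles. The points $p_L$ converge to a point of $\mathbb H^3\cup\mathbb S^2$ that is not a pole.*

*The second model occurs in coordinates centred at a leaf, and the third in the coordinates $g_V$ of a saddle vertex.*

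*Proof.* At a saddle vertex $V$, take the planes orthogonal to the three edges at a fixed large distance $R_0$ from $V$. They bound disjoint half-spaces, none of which meets the support of $\chi_V\circ g_V$. The half-spaces of consecutive vertices are nested. So a plane orthogonal to an edge, at distance at least $R_0$ from both endpoints, separates the leaves and supports on one side of the edge from those on the other.

Let $q_L$ be a point of $T_L$ nearest to $p_L$. If $p_L\in\mathbb S^2$, measure distance by the Busemann function. Choose coordinates in which $q_L$ stays bounded. Then $T_L$ subconverges to a line, a ray or a tripod.

By the separation property, all distant leaves and supports converge to the ends of the limit. The total weight arriving at the end of an edge $e$ is $\pm\alpha_e$. This gives the three models, whose poles are these ends. If $p_L$ converged to an end, then points of $T_L$ far out towards that end would be nearer to $p_L$ than $q_L$ is. ∎

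Apply Lemma 5.2 to critical points of $k_L$. For large $L$, it shows that $k_L$ has exactly one critical point for each vertex. This point is nondegenerate and has the type and Laplacian sign of the model. At the saddles these are the assigned signs.

Choose half-space coordinates in which an edge $e$, of length $\ell$, is the vertical segment from height $1$ up to height $e^{\ell}$, with $e^-$ at the bottom. The formula for $k_L$ and the separation property give
$$k_L=\alpha_e\log|z|+\text{const}+O(e^{-R})\qquad\text{for }R\le\log|z|\le\ell-R,$$
in $C^1$ with respect to $(\log|z|,\arg z)$, when $R$ is large.

So each edge carries a closed level curve, and these curves cut the sphere into pieces that contain one critical point each. The Reeb tree of $k_L$ is therefore $T$. The critical values at the two ends of $e$ differ by $L(K(e^+)-K(e^-))+O(1)$.

After adding a constant to $k_L$, the critical values of $k_L/L$ converge to those of $K$. Choose increasing diffeomorphisms $\Phi_L$ of $\mathbb R$, with $\Phi_L-\mathrm{id}\to0$ in $C^2$, that match these values exactly. Put
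$$K_L=\Phi_L(k_L/L).$$
Then $K_L$ and $K$ have the same Reeb tree with the same values. By the classification of Morse functions with distinct critical values on $\mathbb S^2$ [2, 17], $K_L=K\circ\phi$ for some diffeomorphism $\phi$. We show that $\widetilde K=K_L$ has the required properties for large $L$.

### 5.3 The proof of Theorem 1.2

*Proof of (i).* Let $u_L$ be solutions of (1.1) for $K_L$, with $L\to\infty$. We pass to subsequences freely.

**Step 1. The solutions are close to bubbles.** By (5.3), for any Möbius maps $\psi_L$, the functions $K_L\circ\psi_L$ subconverge in $L^2$ to a positive constant. They also lie between $\min K$ and $\max K$.

In stereographic coordinates, the conformal factor $\mathsf u$ solves $-\Delta\mathsf u=K_Le^{2\mathsf u}$ in $\mathbb R^2$ and tends to $-\infty$ at infinity. Translate and dilate so that $\mathsf u\le\mathsf u(0)=0$. By elliptic estimates and [14], $\mathsf u$ converges locally to a bubble. After a further dilation, Lemma 2.1 applies.

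After one more small Möbius correction, we obtain $\psi_L$ such that
$$v=u_L\circ\psi_L+\log|\psi_L'|-\text{const}$$
belongs to $E$ and tends to $0$ in $H^2$. Let $p_L\in\mathbb H^3$ be the image under $\psi_L$ of the centre of the ball.

**Step 2. The centres are almost critical.** Let $c$ be any value of $k_L$. Put $\mathsf k=k_L\circ\psi_L-c$, and write $K_L\circ\psi_L=\Phi_L(c/L)(1+\kappa)$. Then $\kappa$ is bounded, and
$$|\kappa|\le C|\mathsf k|/L,\qquad \kappa=b\,\mathsf k/L+O(\mathsf k^2/L^2), \tag{5.4}$$
where $b=(\Phi_L'/\Phi_L)(c/L)$ lies between two positive constants. The equation for $v$ is
$$-\Delta v+1=\frac{(1+\kappa)e^{2v}}{\int(1+\kappa)e^{2v}}.$$
Since $-\Delta-2$ is invertible on $E$, it gives $\|v\|_{H^2}\le C\|\kappa\|_{L^2}$.

Test the equation with the position vector $\mathbf n$ of $\mathbb S^2$. This gives $\int(1+\kappa)e^{2v}\mathbf n=0$, and hence $|\int\kappa\,\mathbf n|\le C\|\kappa\|_{L^2}^2$. The length of $\int\mathsf k\,\mathbf n$ is a fixed multiple of the hyperbolic length of the gradient of $\widehat{k_L}$ at $p_L$. So (5.4) yields
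$$|\nabla\widehat{k_L}(p_L)|_{\mathbb H^3}\le\frac CL\int|k_L\circ\psi_L-c|^2. \tag{5.5}$$

**Step 3. Location of the centres.** Use the coordinates of Lemma 5.2. Since $\infty$ is always a pole, $p_L=(x_L,\varepsilon_L)$ converges to a finite point $(x,\varepsilon)$.

Suppose $\varepsilon=0$. Then $x$ is not a pole, so $k_L$ is bounded in $C^3$ near $x$, and in $L^2$ globally. Split $k_L$ with a cut-off near $x$, and take $c=k_L(x_L)$. Taylor's formula and (5.1) give
$$\int|k_L\circ\psi_L-c|^2\le C\varepsilon_L^2\big(|\nabla k_L(x_L)|^2\log(1/\varepsilon_L)+1\big),$$
$$\varepsilon_L\nabla_x\widehat{k_L}=\varepsilon_L\big(\nabla k_\infty(x)+o(1)\big),\qquad \varepsilon_L\partial_\varepsilon\widehat{k_L}=\varepsilon_L^2\log(1/\varepsilon_L)\big(\Delta k_\infty(x)+o(1)\big).$$
Then (5.5) forces $\nabla k_\infty(x)=0$ and $\Delta k_\infty(x)=0$. No model has such a point.

Hence $\varepsilon>0$. Choosing $c$ bounded in these coordinates, (5.5) gives $\nabla\widehat{k_\infty}(x,\varepsilon)=0$. By Lemma 5.1, $k_\infty$ is the model at an exceptional vertex, and $(x,\varepsilon)$ is the unique critical point of its extension.

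**Step 4. The count.** Work in the coordinates of an exceptional vertex. By (5.4), $K_L$ is a constant multiple of $1+L^{-1}h_L$, where $h_L\to b\,k_\infty$ in $L^2$ for some $b>0$. So $J_0$ is a perturbation of order $1/L$ of the functional for $K\equiv1$, for which the bubbles form a nondegenerate critical manifold.

Apply the Lyapunov–Schmidt reduction [1] over a compact set of bubbles. Up to an additive constant, $L$ times the reduced function converges in $C^2$ to $-b\,\widehat{k_\infty}$. Thus the nondegenerate critical point of Lemma 5.1 yields exactly one nearby solution, and this solution is nondegenerate.

Different vertices give different solutions, because their centres move apart as $L\to\infty$. By Steps 1 and 3 there are no other solutions. ∎

*Proof of (ii).* At a critical point of $\widehat{K_L}$ we have $\int\kappa\,\mathbf n=0$, so (5.5) holds there too. Step 3 and the convergence $h_L\to b\,k_\infty$ then show that, for large $L$, the function $\widehat{K_L}$ has exactly $w$ critical points, all nondegenerate. Fix such an $L$.

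Let $t\to0$. By Proposition 2.1 and the classification of solutions for $K\equiv1$ [15, 24], every solution of (1.2) for $1+tK_L$ lies in the tubular neighbourhood of the bubbles. Here $\Lambda=O(t)$, so by Lemma 3.1 the solutions correspond to the critical points of $F_0$.

With $\tau=0$, every term of (3.2) now carries a factor $t$. After division by $t$, the first paragraph of the proof of Proposition 3.1 excludes critical points with $\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is independent of $t$. On the remaining compact set of bubbles, (3.1) gives $t^{-1}F_0\to-\widehat{K_L}$ in $C^2$. So there are exactly $w$ solutions, all nondegenerate. ∎

## Appendix

**Lemma A.1.** *Let $|x|\le1$, $\varepsilon\le1$, and let $\tau\log\varepsilon$ be bounded. Fix $\gamma\in(0,\frac12)$ with $(1+\gamma)r<2$. Then*
$$\Lambda\le C\big(\varepsilon|\nabla K(x)|+\varepsilon^{1+\gamma}+\tau\big).$$
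*There is $b_n>0$ such that, as $\varepsilon\to0$,*
$$\partial_s^j\int\kappa_p=2^jb_n\lambda\Big(\frac{\Delta K(x)}{K(x)}+o(1)\Big)+O(\tau\varepsilon),\qquad j=1,2.$$
*If $D^\beta$ contains an $x$-derivative, then $D^\beta\int\kappa_p=O(\varepsilon\lambda+\tau\varepsilon)$.*

*Proof.* Write $1+\kappa_p=(1+\kappa^0)e^{\tau\ell}$, where
$$\kappa^0=\frac{K(x+\varepsilon y)}{K(x)}-1,\qquad \ell=a\log\frac{1+|y|^2}{1+|x+\varepsilon y|^2}.$$
Since $K$ is smooth on the sphere, Taylor's formula gives
$$|D^\beta\kappa^0|\le C\min\big\{1,\ \varepsilon|\nabla K(x)|(1+|y|)+\varepsilon^2(1+|y|)^2\big\}.$$
Moreover, $e^{\tau\ell}\le C$, $|\ell|\le C\log(2+|y|)$, and $|D^\beta\ell|\le C\min\{1,\varepsilon(1+|y|)\}$ for $\beta\ne0$. The function $|y|^{1+\gamma}$ belongs to $L^r(dm)$, because $(1+\gamma)r<2\le n$. The bound on $\Lambda$ follows. The same estimates give
$$D^\beta\int(\kappa_p-\kappa^0)=O(\tau\varepsilon)\qquad\text{for }\beta\ne0.$$

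Let $g$ be $K$ or one of its derivatives, and let $j=0,1,2$. Expand $\partial_s^j\big(g(x+\varepsilon y)-g(x)\big)$ to second order on $\{|y|\le1/\varepsilon\}$. The linear term integrates to zero. The cubic remainder and the exterior region contribute $o(\lambda)$. Therefore
$$\partial_s^j\int\big(g(x+\varepsilon y)-g(x)\big)\,dm=2^jb_n\lambda\big(\Delta g(x)+o(1)\big),$$
where
$$b_n=\lim_{\varepsilon\to0}\frac{\varepsilon^2}{2n\lambda}\int_{|y|\le1/\varepsilon}|y|^2\,dm>0.$$
Applying this to $K$ and its first two derivatives gives the remaining assertions. ∎
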